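\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\T}{\mathsf{T}}

\title{Self-testing of almost every rank-one measurement\\ and minimal semi-device-independent channel identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

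\begin{document}
\maketitle

\begin{abstract}
We study how much of a prepare-and-measure set-up is fixed by its communication matrix when only the dimension $d$ is trusted. Maximal information storability is known to force a rank-one measurement acting on its own eigenstates, and to fix this set-up up to an orthogonal transformation of the operator space. For $d\geq3$ such a transformation is in general unphysical, and there are set-ups for which this ambiguity really occurs. We show that they are exceptional. For every dimension $d$ and every number of outcomes $n\geq d$, almost every rank-one measurement together with its eigenstates is self-tested up to a unitary or an antiunitary. No additional states or measurements are needed. Equivalently, almost every orthogonal projection on $\C^n$ is determined by the absolute values of its entries, up to diagonal phases and complex conjugation. The self-test is robust: an error $\epsilon$ in the communication matrix causes an error $O(\sqrt\epsilon)$ in the set-up. Consequently, in every dimension, any channel can be identified up to the unavoidable unitary or antiunitary gauge by using $d^2$ untrusted states and one untrusted measurement with $d^2$ outcomes. Both numbers are minimal.
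\end{abstract}

\section{Introduction}

Reconstructing a quantum channel from measurement data normally requires knowing which states were sent through it and which measurement was made afterwards \cite{CN}. Calibration-free methods such as gate set tomography \cite{GST} drop this requirement, at the price of a gauge freedom in the result. The size of the gauge group decides what has been learned. A unitary or antiunitary change of frame does not affect the capacities, the Kraus rank or the Choi spectrum of a channel, whereas a general change of basis in the operator space need not even preserve complete positivity.

Puliyil, Lepp\"aj\"arvi and Ziman \cite{PLZ} approached this problem through communication matrices \cite{FW,HKL}, which collect the statistics of a list of states and a single measurement. Assume that the dimension $d$ is known. They showed that the matrix has rank $d^2$ exactly when the set-up is informationally complete. They also showed that a square matrix with maximal information storability comes from a rank-one measurement and its eigenstates, and that this implementation is unique up to an orthogonal transformation in $O(d^2-1)$ \cite[Prop.~4]{PLZ}. Channels are then identified up to the same transformation. For qubits this is the unitary or antiunitary gauge. For $d\geq3$ it is much larger, of dimension about $d^4/2$ instead of $d^2-1$.

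The difficulty is that the statistics give only the overlaps $|\langle\varphi_j|\varphi_k\rangle|^2$ of the states. The standard criteria for unitary equivalence also use products of three or more inner products \cite{CW,OBG}. Accordingly, the scheme of Miklin and Oszmaniec \cite{MO} certifies overlaps in every dimension but gives a full self-test only for qubits. Recently Rico et al.\ \cite{Rico} certified from a single $d^2\times d^2$ communication matrix that a measurement is symmetric informationally complete (SIC). They point out that inequivalent qutrit SICs have the same matrix, so that uniqueness up to a unitary or antiunitary needs an assumption beyond maximal information storability. Full self-tests in every dimension were obtained by Navascu\'es et al.\ \cite{NPVA}, for all pure states and extremal measurements. Their construction adds $5d-6$ fiducial states and one binary measurement for each pair of preparations, so it lies outside the single-measurement scenario. For channels, Li et al.\ \cite{Li} bound the Schmidt number and the entanglement fidelity under a dimension assumption, without reconstructing the channel.

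In this work we show that the missing assumption can be taken to be genericity alone. For all $n\geq d$, every rank-one measurement with $n$ outcomes outside a closed set of measure zero is self-tested, together with its eigenstates, up to a unitary or antiunitary (Prop.~\ref{prop:main}). The self-test is robust (Prop.~\ref{prop:robust}). For $n=d^2$ it gives semi-device-independent channel tomography with the smallest possible gauge group and the smallest possible numbers of states and outcomes (Cor.~\ref{cor:channel}). The result also covers set-ups that are far from informationally complete, where there is little redundancy in the data. For $n=2d$, for instance, the number of overlaps exceeds the number of unknown real parameters by only $d-1$. In contrast to \cite{NPVA}, our result concerns almost every target rather than every target. As in \cite{PLZ,MO,Rico}, we assume that the devices act identically in all rounds and share no randomness.

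The proof treats the question as a rigidity problem. We borrow the language of flexes from bar frameworks \cite{AR}, and from the work of Gortler, Healy and Thurston on generic global rigidity \cite{GHT} the idea of counting realizations after removing a singular set of codimension two. Their theorems do not apply here, because the points lie in complex projective space and are coupled by the normalization of the measurement. Our main technical step is an induction that raises $d$ by one and $n$ by two, and shows that the infinitesimally flexible set-ups have codimension at least two.

In Sec.~\ref{sec:prel} we translate the problem into one about projection matrices. In Sec.~\ref{sec:rigid} we bound the dimension of the flexible set. In Sec.~\ref{sec:selftest} we prove the self-testing result and its robust version. In Sec.~\ref{sec:channel} we apply them to channels and show that genericity cannot be dropped for any $d\geq3$. We conclude in Sec.~\ref{sec:concl}.

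\section{Communication matrices and rank-one set-ups}\label{sec:prel}

We write $[n]=\{1,\dots,n\}$ and denote the standard basis vectors by $e_j$. The symbol $\circ$ is the entrywise product, and quotients of vectors are also entrywise. A scalar added to a matrix stands for that multiple of the identity.

A \emph{set-up} on $\C^d$ consists of states $\varrho_1,\dots,\varrho_n$ and a measurement with effects $M_1,\dots,M_n$. Its communication matrix is $C_{jk}=\tr{\varrho_jM_k}$, and its information storability is $\lambda_{\max}(C)=\sum_k\max_jC_{jk}\leq d$. A \emph{rank-one set-up} is one of the form
\[
\varrho_j=\kb{\varphi_j}{\varphi_j},\qquad M_j=\alpha_j\varrho_j,\qquad \alpha_j>0,\qquad \sum_j\alpha_j\varrho_j=\id .
\]
It satisfies $C_{jj}=\alpha_j$ and $\lambda_{\max}(C)=\tr{C}=d$. These are the set-ups of \cite[Prop.~4]{PLZ}.

\begin{definition}
A set-up is \emph{self-tested} if every set-up on $\C^d$ with the same communication matrix consists of the states $U\varrho_jU^*$ and the effects $UM_kU^*$ for a single unitary or antiunitary $U$.
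\end{definition}

Let $W$ be the $d\times n$ matrix with columns $\sqrt{\alpha_j}\varphi_j$. Then $WW^*=\id$, so the \emph{Gram matrix} $P=W^*W$ is an orthogonal projection of rank $d$ on $\C^n$. We denote the set of these projections by $\cG_{n,d}$ and put $m=n-d$. It is a compact connected manifold of real dimension $2dm$, and each of its points with nonzero diagonal entries comes from a rank-one set-up. The words \emph{almost every} refer to the invariant measure on $\cG_{n,d}$. This corresponds to taking for $W$ the first $d$ rows of a Haar-random $n\times n$ unitary.

Let $\Gamma$ be the group generated by the maps $P\mapsto DPD^*$, with $D$ diagonal and unitary, and by $P\mapsto\bar P$. The map
\[
f(P)=\big(|P_{jk}|^2\big)_{j,k}
\]
is $\Gamma$-invariant. It carries the same information as $C$, because $|P_{jk}|^2=C_{jj}C_{jk}$ and $C_{jj}=P_{jj}$.

\begin{lemma}\label{lem:gram}
A rank-one set-up with Gram matrix $P$ is self-tested if $f^{-1}(f(P))=\Gamma P$.
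\end{lemma}

\begin{proof}
The first step is the argument of \cite{HKL,PLZ}. If $(\varrho',M')$ has the same communication matrix, then $\sum_k\tr{M_k'(\id-\varrho_k')}=d-\tr{C}=0$. Each term is nonnegative and $M'_k\neq0$. Hence $\varrho'_k$ is pure and $M_k'=\alpha_k\varrho_k'$. The Gram matrix $P'=W'^*W'$ of this rank-one set-up satisfies $f(P')=f(P)$. By hypothesis we can change the phases of the columns of $W$, and conjugate $W$ if necessary, so that $P'=P$. Then $W'W^*$ is unitary and $W'=(W'W^*)W$.
\end{proof}

We will need uniqueness together with its first-order counterpart.

\begin{definition}
Let a compact Lie group $\Gamma$ act smoothly on a compact manifold $\cN$, and let $F:\cN\to\R^q$ be smooth and invariant. We say that $F$ \emph{resolves} $x\in\cN$ if $F^{-1}(F(x))=\Gamma x$ and the kernel of $dF_x$ is the tangent space of $\Gamma x$.
\end{definition}

This property is stable under perturbations. We measure distances in an invariant Riemannian metric.

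\begin{lemma}\label{lem:stable}
Let $F_\eta$, $\eta\geq0$, be invariant maps that depend smoothly on $(x,\eta)$, and suppose that $F_0$ resolves $x$. Then there are a neighbourhood $O$ of $x$ and constants $K,\eta_1>0$ such that
\[
\dist(x'',\Gamma x')\leq K\|F_\eta(x'')-F_\eta(x')\|\qquad\text{for all }x'\in O,\ x''\in\cN,\ \eta<\eta_1 .
\]
In particular, $F_\eta$ resolves every point of $O$.
\end{lemma}

\begin{proof}
Let $S$ be a small submanifold through $x$ whose tangent space is a complement of that of $\Gamma x$. The derivative of $F_0|_S$ is injective at $x$. After shrinking $S$, there is therefore $c>0$ such that $\|F_\eta(s)-F_\eta(s')\|\geq c\dist(s,s')$ on $S$ for all small $\eta$. The set $\Gamma S$ contains an open neighbourhood $O'$ of $\Gamma x$. For $x',x''\in O'$ the claim follows by moving both points into $S$. On the compact set $\cN\setminus O'$ the function $\|F_0-F_0(x)\|$ has a positive minimum. Hence for $x''\notin O'$ the quantity $\|F_\eta(x'')-F_\eta(x')\|$ is bounded away from zero when $x'$ is near $x$ and $\eta$ is small.
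\end{proof}

We use the following standard facts about semialgebraic sets \cite{BCR}. A semialgebraic map does not increase dimension, and preserves it if the fibres are finite. Taking the closure preserves dimension. A nowhere dense semialgebraic subset of a manifold has positive codimension, and hence measure zero. A closed semialgebraic subset of codimension at least two does not disconnect a connected manifold. Finally, the real points of a complex algebraic set of dimension $k$ form a set of real dimension at most $k$. For complex parameters, \emph{generic} means outside a proper algebraic subset.

\section{Infinitesimal rigidity}\label{sec:rigid}

If $P\in\cG_{n,d}$ has no zero entries, a tangent vector in the kernel of $df_P$ changes only the phases of the entries. It thus has the form $\theta\circ P$ with $\theta$ antisymmetric. In this section we show that, outside a set of codimension two, all such vectors come from $\Gamma$. We complexify and homogenize the problem, so that we can use the fact that a projective hypersurface meets every line. Throughout the section $1\leq d\leq m$, $m\geq2$ and $n=d+m$.

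\subsection{Flexes}

For $\lambda\in\C$, $B\in\C^{d\times m}$ and $A\in\C^{m\times d}$ define
\begin{equation}\label{eq:chart}
P(\lambda,B,A)=LR,\qquad L=\begin{pmatrix}\id_d\\A\end{pmatrix},\qquad R=\begin{pmatrix}\lambda\id_d-BA&B\end{pmatrix}.
\end{equation}
Since $RL=\lambda\id_d$, we have $P^2=\lambda P$. For $\lambda=1$ we obtain exactly the idempotents whose range is the column space of $L$. For fixed $A$ the matrix $P$ is linear in $(\lambda,B)$. It has rank $d$ unless $\lambda=0$ and $\rank B<d$, which is a condition of codimension at least two.

Put $V=\begin{pmatrix}-A&\id_m\end{pmatrix}$. The part of $P_{jk}$ that depends on $B$ is $L_jBV_k$, where $L_j$ is the $j$th row of $L$ and $V_k$ is the $k$th column of $V$. For generic $A$ this gives the following property.
\begin{quote}
$(\ast)$ The $B$-parts of all entries of $P$ are nonzero linear forms. Two of them are not proportional if they lie in different columns. If $d\geq2$, no two of them are proportional.
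\end{quote}

Let $P$ be any $n\times n$ matrix of rank $d$ with $P^2=\lambda P$, and put $T_P=\{[K,P]:K\in\C^{n\times n}\}$. By the Jordan form, the commutant of $P$ has dimension $d^2+m^2$, also when $\lambda=0$. Hence $\dim T_P=2dm$. Every $Q\in T_P$ satisfies
\begin{equation}\label{eq:tangent}
PQ+QP=\lambda Q .
\end{equation}

\begin{definition}
A \emph{flex} of $P$ is a complex antisymmetric matrix $\theta$ with $\theta\circ P\in T_P$. The flexes $\theta_{jk}=t_j-t_k$ are called \emph{trivial}. We call $P$ \emph{rigid} if it has rank $d$ and only trivial flexes. We call it \emph{nearly rigid} if it has rank $d$, no off-diagonal entry vanishes, and its flexes modulo the trivial ones form a one-dimensional space.
\end{definition}

When $\rank P=d$, rigidity means that the linear system $\theta\circ P=[K,P]$ in $(\theta,K)$ has the smallest possible solution space, of dimension $d^2+m^2+n-1$. The non-rigid parameters $(\lambda,B,A)$ therefore form an algebraic set. It is invariant under scaling of $(\lambda,B)$.

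We say that the pair $(d,m)$ has \emph{property} (R) if for generic $A$ the non-rigid $(\lambda,B)$ form a set of codimension at least two. It has the weaker \emph{property} (R$'$) if for generic $A$ the generic $(\lambda,B)$ is rigid, and every $(\lambda,B)$ outside a set of codimension at least two is rigid or nearly rigid.

\begin{lemma}\label{lem:base}
The pairs $(1,m)$ have property \textup{(R)}, and $(2,2)$ has property \textup{(R$'$)}.
\end{lemma}

\begin{proof}
Let $d=1$. For generic $A$ the column $L$ has no zero entry, and the row $R$ runs over $\C^n$. Suppose that at most one entry of $R$ vanishes, and that $\theta\circ P=[K,P]$. For every $k$ with $R_k\neq0$ and every $j$ we get
\[
\theta_{jk}=t_j-(RK)_k/R_k,\qquad t_j=(KL)_j/L_j .
\]
Taking $j=k$ shows that $\theta_{jk}=t_j-t_k$. By antisymmetry this covers all pairs, so $P$ is rigid.

Let $d=m=2$ and put $\theta_{jlk}=\theta_{jl}+\theta_{lk}+\theta_{kj}$. This expression is totally antisymmetric, and it vanishes identically exactly when $\theta$ is trivial. If $\{j,k,l,l'\}=[4]$, the $(j,k)$ entry of Eq.~\eqref{eq:tangent} with $Q=\theta\circ P$ reads
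\[
P_{jl}P_{lk}\,\theta_{jlk}+P_{jl'}P_{l'k}\,\theta_{jl'k}=0 .
\]
If no off-diagonal entry vanishes, then $\theta_{123}$ determines all $\theta_{jlk}$. A matrix of rank two is then rigid or nearly rigid. Suppose next that exactly one off-diagonal entry vanishes, say $P_{12}$. The equations for $(j,k)=(1,3),(3,1),(4,1),(3,4)$ give in turn $\theta_{134}=0$, $\theta_{123}=0$, $\theta_{124}=0$ and $\theta_{234}=0$. By $(\ast)$, the generic point of each hyperplane $P_{jk}=0$, $j\neq k$, is therefore rigid. Since rigidity is a Zariski-open condition, (R$'$) follows.
\end{proof}

\subsection{Adding two outcomes}

We pass from $(d,m)$ to $(d+1,m+1)$ by coupling $P$ weakly to a $2\times2$ block. Put
\[
A_\epsilon=\begin{pmatrix}A&\epsilon c\\ \epsilon c'&\gamma\end{pmatrix},\qquad
B_\epsilon=\begin{pmatrix}B&\epsilon b'\\ \epsilon b&\beta\end{pmatrix},
\]
where $c,b'$ are columns and $c',b$ are rows. After the two new indices $d+1$ and $n+2$ are moved to the end, Eq.~\eqref{eq:chart} gives
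\begin{equation}\label{eq:Peps}
P(\lambda,B_\epsilon,A_\epsilon)=\begin{pmatrix}P+O(\epsilon^2)&\epsilon X+O(\epsilon^3)\\ \epsilon Y+O(\epsilon^3)&p+O(\epsilon^2)\end{pmatrix},\qquad
p=\begin{pmatrix}1\\ \gamma\end{pmatrix}\begin{pmatrix}\lambda-\beta\gamma&\beta\end{pmatrix}.
\end{equation}
Here $P=P(\lambda,B,A)$, and the columns of $X$ and the rows of $Y$ are
\begin{equation}\label{eq:XY}
\begin{aligned}
X_1&=-L(Bc+\gamma b')+(\lambda-\beta\gamma)\begin{pmatrix}0\\c\end{pmatrix},& X_2&=Lb'+\beta\begin{pmatrix}0\\c\end{pmatrix},\\
Y_1&=bV-\beta\begin{pmatrix}c'&0\end{pmatrix},& Y_2&=c'R+\gamma Y_1 .
\end{aligned}
\end{equation}
The square of the matrix \eqref{eq:Peps} is $\lambda$ times itself, so
\begin{equation}\label{eq:first}
PX+Xp=\lambda X,\qquad pY+YP=\lambda Y .
\end{equation}

Write a flex of \eqref{eq:Peps} as $\left(\begin{smallmatrix}\theta&\phi\\-\phi^\T&0\end{smallmatrix}\right)$. The last block can always be made zero by subtracting a trivial flex. Divide the off-diagonal blocks of Eq.~\eqref{eq:tangent} by $\epsilon$ and let $\epsilon\to0$. This leads to the \emph{limit system} for $(\theta,\phi)$: the matrix $\theta$ is a flex of $P$, and with $Q=\theta\circ P$,
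\begin{equation}\label{eq:limit}
\begin{aligned}
P(\phi\circ X)+(\phi\circ X)p+QX&=\lambda\,\phi\circ X,\\
p(\phi^\T\circ Y)+(\phi^\T\circ Y)P-YQ&=\lambda\,\phi^\T\circ Y .
\end{aligned}
\end{equation}
Its \emph{trivial} solutions are $\theta_{jk}=t_j-t_k$, $\phi_{j1}=\phi_{j2}=t_j$. We call a choice of parameters \emph{admissible} if $\rank P=d$, $p\neq0$ and the limit system has only trivial solutions. Like rigidity, this is a Zariski-open condition. It is invariant under joint scaling of $(\lambda,B,\beta,b,b')$.

Suppose that $p_{12}=\beta\neq0$. By Eq.~\eqref{eq:XY}, the vectors $z=X_2$ and $\zeta=Y_1$ are then linear coordinates on the space of \emph{couplings} $(b,b',c,c')$. Put
\[
G=p_{11}-P,\qquad H=p_{22}-P,\qquad\text{so that}\qquad GH=p_{11}p_{22}\id ,
\]
and denote the columns of $G$, $H$ and $\phi$ by $g_j$, $h_j$ and $\phi_1,\phi_2$. Eq.~\eqref{eq:first} gives $p_{12}X_1=Gz$ and $p_{12}Y_2=\zeta H$. The second column of the first equation in \eqref{eq:limit} and the first row of the second one become
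\begin{align}
\phi_1\circ Gz-G(\phi_2\circ z)&=-Qz,\label{eq:col}\\
\phi_2^\T\circ\zeta H-(\phi_1^\T\circ\zeta)H&=\zeta Q.\label{eq:row}
\end{align}
If instead $\beta=0$ and $\lambda\gamma\neq0$, then $p_{21}\neq0$, and Eq.~\eqref{eq:XY} shows that $X_1$ and $Y_2$ are coordinates on the couplings. The same discussion, and the next lemma, then apply with the two new indices interchanged.

\begin{lemma}\label{lem:limit}
Fix $P$ and $p$ with $p_{12}\neq0$.
\begin{itemize}
\item[\textit{a)}] If $P$ is rigid, some column of $G$ has no zero entry, and no column of $H$ is zero, then some $(z,\zeta)$ is admissible.
\item[\textit{b)}] If $P$ is rigid, $G$ and $H$ have no zero entries, $p_{11}\neq p_{22}$ and $p_{11}p_{22}\neq0$, then the inadmissible $(z,\zeta)$ form a set of codimension at least two.
\item[\textit{c)}] If $P$ is nearly rigid, $G$ and $H$ have no zero entries, and $p_{11}\neq p_{22}$, then some $(z,\zeta)$ is admissible.
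\end{itemize}
\end{lemma}

\begin{proof}
By subtracting a trivial solution we always arrange that the first column of $\theta$ and the first entry of $\phi_2$ vanish. A solution normalized in this way is trivial only if it is zero. If $P$ is rigid, the normalization gives $\theta=0$.

\textit{a)} Relabel so that $g_1$ has no zero entry, and take $z=e_1$. Eq.~\eqref{eq:col} gives $\phi_1=0$, and Eq.~\eqref{eq:row} becomes $\phi_2^\T\circ\zeta H=0$. Hence
\begin{equation}\label{eq:e1}
(e_1,\zeta)\ \text{is admissible whenever }\zeta h_k\neq0\text{ for all }k\neq1 .
\end{equation}
Such $\zeta$ exist because no $h_k$ is zero.

For the other two parts take $z=e_1+\tau e_j$, where $j\neq1$ and $\tau\neq0$ is so small that $Gz$ has no zero entry. Let $t$ be the $j$th entry of $\phi_2$ and let $q=Qe_j$. Since $Qe_1=0$, Eq.~\eqref{eq:col} and the components $1$ and $j$ of Eq.~\eqref{eq:row} read
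\begin{equation}\label{eq:two}
\phi_1=\tau\,\frac{tg_j-q}{Gz},\qquad \zeta(\phi_1\circ h_1)=0,\qquad \zeta(th_j-\phi_1\circ h_j-q)=0 .
\end{equation}

\textit{b)} Here $q=0$. If $t=0$, then $\phi_1=0$, and Eq.~\eqref{eq:row} gives $\phi_2=0$ unless $\zeta h_k=0$ for some $k\notin\{1,j\}$. If $t\neq0$, then Eq.~\eqref{eq:two} gives
\begin{equation}\label{eq:codim}
\zeta\Big(\frac{g_j\circ h_1}{Gz}\Big)=0,\qquad \zeta\Big(\frac{g_1\circ h_j}{Gz}\Big)=0 .
\end{equation}
The vectors $g_j\circ h_1$ and $g_1\circ h_j$ have the same nonzero entry $P_{l1}P_{lj}$ at each $l\notin\{1,j\}$, and such an $l$ exists because $n\geq3$. Their first entries differ by $P_{1j}(p_{11}-p_{22})\neq0$. They are thus linearly independent, and Eq.~\eqref{eq:codim} defines a subspace of codimension two.

Suppose that the inadmissible set, which is proper by \textit{a)}, has an irreducible component of codimension one with equation $\Delta(z,\zeta)=0$. Admissibility is invariant under separate scalings of $z$ and $\zeta$, so $\Delta$ is homogeneous in each of them. Since $H$ is invertible, the forms $\zeta h_k$ are coordinates for $\zeta$. By \eqref{eq:e1}, the polynomial $\Delta(e_1,\cdot)$ is a nonzero monomial in these coordinates that does not involve $\zeta h_1$. By the previous paragraph, $\Delta(e_1+\tau e_j,\cdot)$ is a monomial that does not involve $\zeta h_j$. Letting $\tau\to0$, we see that $\Delta(e_1,\cdot)$ does not involve $\zeta h_j$ either. This holds for every $j$, so $\Delta(e_1,\cdot)$ is a nonzero constant and $\Delta$ has degree zero in $\zeta$. For $Q=0$, transposition interchanges Eqs.~\eqref{eq:col} and \eqref{eq:row} and preserves the hypotheses. The same argument therefore shows that $\Delta$ has degree zero in $z$, which is a contradiction.

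\textit{c)} Now $\theta=\sigma\theta^0$, where $\sigma\in\C$ and $\theta^0\neq0$ is a fixed flex with zero first column. Choose $j$ such that $q^0=(\theta^0\circ P)e_j\neq0$. Then $q=\sigma q^0$, and the first entry of $q^0$ vanishes. All entries of $h_1/g_1$ except the first are equal to one, so $q^0\circ h_1/g_1=q^0$. Substitute $\phi_1$ into the last two equations in \eqref{eq:two} and divide the first of them by $\tau$. As $\tau\to0$, this linear system for $(t,\sigma)$ tends to
\[
t\,\zeta\Big(\frac{g_j\circ h_1}{g_1}\Big)-\sigma\,\zeta q^0=0,\qquad t\,\zeta h_j-\sigma\,\zeta q^0=0 .
\]
Its determinant is $(\zeta q^0)\,\zeta(h_j-g_j\circ h_1/g_1)$. The $j$th entry of the last vector is $p_{22}-p_{11}\neq0$, so the determinant is nonzero for generic $\zeta$. For such $\zeta$ and small $\tau$ we get $t=\sigma=0$. Then $\phi_1=0$, and Eq.~\eqref{eq:row} gives $\phi_2=0$.
\end{proof}

\subsection{The dimension of the flexible set}

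\begin{proposition}\label{prop:codim}
If $(d,m)$ has property \textup{(R$'$)}, then $(d+1,m+1)$ has property \textup{(R)}. Consequently, every pair with $1\leq d\leq m$ and $m\geq2$, other than $(2,2)$, has property \textup{(R)}.
\end{proposition}

\begin{proof}
The second statement follows from the first one and Lemma~\ref{lem:base}. We prove the first one in three steps.

\textit{Step 1: Hypersurfaces of inadmissible parameters depend only on $(A,\gamma)$.} For generic $(\lambda,B,\beta,A,\gamma)$ the hypotheses of Lemma~\ref{lem:limit}\,\textit{b)} hold. The inadmissible set is therefore proper, and the equation of an irreducible hypersurface contained in it cannot involve the couplings. Suppose that this equation involves $(\lambda,B,\beta)$. Fixing a generic $(A,\gamma)$, we obtain an irreducible hypersurface $\mathcal D$ in the space of $(\lambda,B,\beta)$ over which every coupling is inadmissible. We consider a generic point of $\mathcal D$.

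\textit{Case 1:} $\mathcal D=\{\beta=0\}$. Then $(\lambda,B)$ is generic, so $P$ is rigid, $\lambda\gamma\neq0$, and $P$ and $\lambda-P$ have no zero entries. Lemma~\ref{lem:limit}\,\textit{a)}, with the new indices interchanged, gives an admissible coupling.

\textit{Case 2:} $\beta\neq0$ and $P$ is rigid. The entries of $G$ and $H$ are linear forms in $(\lambda,B,\beta)$. By $(\ast)$, an entry in the first column of $G$ and an entry in its second column define different hyperplanes, so they cannot both vanish on $\mathcal D$. One of these two columns thus has no zero entry. For $j\neq k$, the form $H_{kk}=\beta\gamma-P_{kk}$ involves $\beta$ while the nonzero form $H_{jk}$ does not. They cannot both vanish on $\mathcal D$, so no column of $H$ is zero. Lemma~\ref{lem:limit}\,\textit{a)} gives an admissible coupling.

\textit{Case 3:} $P$ is not rigid. Non-rigidity is a proper algebraic condition on $(\lambda,B)$ alone. Hence $\mathcal D$ is the product of a hypersurface in the space of $(\lambda,B)$ with the $\beta$-axis. By (R$'$), the matrix $P$ is nearly rigid. Since $\beta$ is free, $p_{12}$, $p_{11}-p_{22}=\lambda-2\beta\gamma$ and the diagonal entries of $G$ and $H$ are all nonzero. Lemma~\ref{lem:limit}\,\textit{c)} gives an admissible coupling.

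In each case we have reached a contradiction, which completes Step 1.

\textit{Step 2: A line of rigid matrices.} Fix a generic $(A,\gamma,c,c')$. By Step 1, the inadmissible $(\lambda,B,\beta,b,b')$ form an algebraic cone of codimension at least two. There is thus a two-dimensional linear subspace $\ell$ all of whose nonzero points are admissible. We claim that for small $\epsilon\neq0$ the matrix \eqref{eq:Peps} is rigid at all nonzero points of $\ell$.

Otherwise there are $\epsilon_i\to0$ and unit vectors $x_i\to x$ in $\ell$ at which the matrices $P_i$ of Eq.~\eqref{eq:Peps} are not rigid. Their limit $P\oplus p$ has rank $d+1$, and so do the $P_i$ for large $i$. They therefore have nontrivial flexes. We choose these flexes with vanishing last block, orthogonal to the trivial solutions of the limit system, and of norm one. A subsequence converges to a pair $(\theta,\phi)$ with the same properties. The maps $K\mapsto[K,P_i]$ and their limit have the same rank, so $T_{P_i}\to T_{P\oplus p}$. Hence $(\theta\circ P)\oplus0\in T_{P\oplus p}$, and the upper left block shows that $\theta$ is a flex of $P$. Eq.~\eqref{eq:limit} holds by passing to the limit in Eq.~\eqref{eq:tangent}. This contradicts the admissibility of $x$.

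\textit{Step 3: Conclusion.} Fix such an $\epsilon$. The image of $\ell$ is a projective line in the space of $(\lambda,B)$ for the pair $(d+1,m+1)$, and all its points are rigid when $A=A_\epsilon$. The matrices $A$ for which this line contains a non-rigid point form an algebraic set, since projection along a projective line is a closed map. This set does not contain $A_\epsilon$. For generic $A$ the non-rigid cone therefore misses a projective line, and so it has codimension at least two.
\end{proof}

We now return to Hermitian matrices, for which $\lambda=1$.

\begin{corollary}\label{cor:real}
Let $2\leq d\leq m$, and let $\Sigma\subset\cG_{n,d}$ be the set of projections that have a zero entry or are not rigid. Then $\Sigma$ is closed, semialgebraic and $\Gamma$-invariant. It has codimension at least two if $(d,m)\neq(2,2)$, and positive codimension if $(d,m)=(2,2)$. For $P\notin\Sigma$ the kernel of $df_P$ is the tangent space of $\Gamma P$.
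\end{corollary}

\begin{proof}
The first three properties follow from the definitions. Let $(d,m)\neq(2,2)$. The subspaces of $\C^n$ that are not the column space of $L$ for a generic $A$ lie in a complex hypersurface of the Grassmannian. The corresponding projections have real codimension at least two in $\cG_{n,d}$.

The remaining points of $\Sigma$ are matrices $P(1,B,A)$, with generic $A$, that are not rigid or satisfy $P_{jk}=P_{kj}=0$ for some $j\neq k$. Here we use that $P$ is Hermitian and that a zero on its diagonal forces a zero row. By Prop.~\ref{prop:codim} and $(\ast)$, such matrices lie in a complex algebraic set of dimension at most $2dm-2$. The Hermitian matrices are a real form of $\C^{n\times n}$, so the Hermitian points of this set have real dimension at most $2dm-2$. For $(2,2)$ the same argument with (R$'$) gives $2dm-1$.

Finally, let $P\notin\Sigma$ and let $Q$ be a tangent vector with $df_P(Q)=0$. Then $\operatorname{Re}(\bar P_{jk}Q_{jk})=0$, so $Q=\theta\circ P$ with $\theta$ imaginary and antisymmetric. Since $Q\in T_P$, rigidity gives $\theta_{jk}=t_j-t_k$, and the $t_j$ can be taken imaginary. Thus $Q$ is tangent to $\Gamma P$.
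\end{proof}

\section{Self-testing of generic set-ups}\label{sec:selftest}

\subsection{Counting implementations}

Uniqueness on an open set does not in general imply uniqueness almost everywhere, because the number of real solutions of a polynomial system can change across a hypersurface. Cor.~\ref{cor:real} rules out such changes.

We first note that for $d,m\geq2$ almost every $P\in\cG_{n,d}$ satisfies
\begin{equation}\label{eq:nonreal}
P_{12}P_{2j}P_{j1}\notin\R\qquad\text{for all }j\geq3 .
\end{equation}
Indeed, the imaginary part of each product is a polynomial on the connected analytic manifold $\cG_{n,d}$. It is nonzero at a suitably ordered direct sum of a diagonal projection and the Gram matrix of the tetrahedral qubit measurement.

\begin{lemma}\label{lem:cont}
Let $3\leq d\leq m$. If $f^{-1}(f(P))=\Gamma P$ for all $P$ in a nonempty open subset of $\cG_{n,d}$, then $f$ resolves almost every $P\in\cG_{n,d}$.
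\end{lemma}

\begin{proof}
Let $\Omega$ be the set of projections with no zero entries and with positive first row. The projections with no zero entries form the product of $\Omega$ with an $(n-1)$-torus of diagonal phases. By Cor.~\ref{cor:real}, $\Omega$ is a connected analytic manifold of dimension $k=2dm-n+1$, and $f|_\Omega$ is an immersion outside the closed set $\Sigma\cap\Omega$ of dimension at most $k-2$. From now on $f$ denotes this restriction. It is proper as a map into the matrices with positive entries.

The set $\Sigma'=f^{-1}(f(\Sigma\cap\Omega))$ is closed and semialgebraic. On $\Sigma'\setminus\Sigma$ the fibres of $f$ are discrete, hence finite, so $\dim\Sigma'\leq k-2$. Therefore $\Omega'=\Omega\setminus\Sigma'$ is connected. The fibre through a point $x\in\Omega'$ is a finite set $\{y_0=x,y_1,\dots,y_r\}\subset\Omega'$. Choose disjoint neighbourhoods $O_i$ of the $y_i$ that $f$ embeds as analytic $k$-dimensional submanifolds. By properness, the fibre through any $x'$ near $x$ lies in $\bigcup_iO_i$, and it has at most one point in each $O_i$.

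Let $\nu(x)$ be the number of indices $i$ for which $f(O_i)$ and $f(O_0)$ have the same germ at $f(x)$. Near $x$, the condition $f(x')\in f(O_i)$ is the vanishing of an analytic map. On a connected neighbourhood of $x$ it therefore holds either everywhere or only on a nowhere dense set. In the first case the two germs agree at all nearby points, and in the second case they agree at none. It follows that $\nu$ is locally constant, hence constant on $\Omega'$. It also follows that the fibre has exactly $\nu$ points outside a nowhere dense set. The set of points whose fibre has a different size is semialgebraic, so it has measure zero.

By hypothesis, the fibre through $x$ is $\{x,\bar x\}$ on an open set, and so $\nu\leq2$. By \eqref{eq:nonreal}, $x\neq\bar x$ for almost every $x$. Thus almost every fibre is $\{x,\bar x\}$. Together with the last statement of Cor.~\ref{cor:real}, this proves the claim.
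\end{proof}

\subsection{An open set of self-tested set-ups}

To supply the hypothesis of Lemma~\ref{lem:cont}, we again couple a projection weakly to a $2\times2$ block. The coupling vector must then be recovered from $2n$ intensities. Almost every vector in $\C^n$ is determined up to a phase by $2n$ generic intensity measurements \cite{BCE,HRWX}. Our measurements are not generic, so we give a direct proof of what we need.

\begin{lemma}\label{lem:phase}
Let $n\geq3$, let $P\in\cG_{n,d}$ satisfy \eqref{eq:nonreal}, and let $G=s-P$ with $s\in(0,1)\setminus\{1/2,P_{11}\}$. Let $U(1)$ act on the unit sphere of $\C^n$ by overall phases. Then the map $F(z)=\big(|z_l|^2,|(Gz)_l|^2\big)_{l\in[n]}$ resolves some point of the sphere.
\end{lemma}

\begin{proof}
Put $H=1-s-P=G+(1-2s)$. Then $GH=s(1-s)\id$, and so $G^2=s(1-s)-(1-2s)G$. The first column of $G$ has no zero entry. Let $S_k$ be the unit sphere in the span of $e_1,\dots,e_k$. We show by induction that $F|_{S_k}$ resolves some point. This is clear for $k=1$.

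Suppose that it holds for some $k<n$. By Lemma~\ref{lem:stable}, the resolved points of $S_k$ form a nonempty open set. The fibre of $F|_{S_{k+1}}$ through a point of $S_k$ lies in $S_k$. It is therefore enough to verify the condition on the derivative of $F|_{S_{k+1}}$ at almost every $z\in S_k$.

Assume that $z_1,\dots,z_k\neq0$. Up to an overall phase, a tangent vector that preserves all $|z_l|^2$ to first order is $\delta z=\vartheta\circ z+we_{k+1}$, where $\vartheta$ is imaginary and supported on $\{2,\dots,k\}$. We complexify by replacing $z^*$ with an independent row $\zeta$ supported on $[k]$, with variation $\delta\zeta=-\vartheta^\T\circ\zeta+w'e_{k+1}^\T$. The condition that all $|(Gz)_l|^2$ are preserved becomes the linear system
\begin{equation}\label{eq:pr}
(G\,\delta z)_l\,(\zeta G)_l+(Gz)_l\,(\delta\zeta\,G)_l=0,\qquad l\in[n],
\end{equation}
in the complex unknowns $\vartheta_2,\dots,\vartheta_k,w,w'$. It suffices to find one pair $(z,\zeta)$ for which only the zero solution exists. Some maximal minor is then a nonzero homogeneous polynomial in $(z,\zeta)$, and such a polynomial is nonzero at $(z,z^*)$ for almost every $z\in S_k$. We take $z=e_1$, so that $\delta z=we_{k+1}$.

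For $k=1$ take $\zeta=e_1^\T$. The equations with $l=1$ and $l=3$ have determinant
\[
G_{11}(G_{12}G_{23}G_{31}-G_{21}G_{32}G_{13}),
\]
which is nonzero by \eqref{eq:nonreal}.

For $k\geq2$, multiply Eq.~\eqref{eq:pr} by $H_{l1}/G_{l1}$ and sum over $l$. The second term contributes $s(1-s)\,\delta\zeta_1=0$. We have $H_{l1}/G_{l1}=1+\delta_{l1}(1-2s)/G_{11}$ and $\zeta_{k+1}=0$, so the formula for $G^2$ gives
\[
w\,(1-2s)\Big[(\zeta G)_1\frac{G_{1,k+1}}{G_{11}}-(\zeta G)_{k+1}\Big]=0 .
\]
The coefficient of $\zeta_2$ in the bracket, multiplied by $G_{11}G_{k+1,2}$, is
\[
G_{21}G_{1,k+1}G_{k+1,2}-G_{11}|G_{2,k+1}|^2 .
\]
This number is not real by \eqref{eq:nonreal}, so it is nonzero. For generic $\zeta$ we conclude that $w=0$. Eq.~\eqref{eq:pr} then gives $\delta\zeta\,G=0$. Since $G$ is invertible, $\vartheta=0$ and $w'=0$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $2\leq d\leq m$, and suppose that $f$ resolves almost every point of $\cG_{n,d}$. Then $f^{-1}(f(E))=\Gamma E$ for all $E$ in a nonempty open subset of $\cG_{n+2,d+1}$.
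\end{lemma}

\begin{proof}
Let $\cN$ be the set of triples $(P,p,X)$ with $P\in\cG_{n,d}$, $p\in\cG_{2,1}$ and $X\in\C^{n\times2}$ such that
\[
PX+Xp=X,\qquad\tr{X^*X}=1 .
\]
The linear equation has an $n$-dimensional solution space for all $(P,p)$, so $\cN$ is a compact manifold. Let $\chi(t)=(1-\sqrt{1-4t})/2$, which satisfies $\chi-\chi^2=t$ and $\chi(t)\leq2t$ on $[0,1/4]$. For $0\leq\eta<1/8$ define
\[
\Psi_\eta(P,p,X)=\begin{pmatrix}E_1&\sqrt\eta\,X\\ \sqrt\eta\,X^*&E_2\end{pmatrix},\qquad
\begin{aligned}E_1&=P+(1-2P)\chi(\eta XX^*),\\ E_2&=p+(1-2p)\chi(\eta X^*X).\end{aligned}
\]
Since $PX=X(1-p)$, the matrix $XX^*$ commutes with $P$, and $X^*X$ commutes with $p$. Hence
\begin{equation}\label{eq:blocks}
E_1-E_1^2=\eta XX^*,\qquad E_2-E_2^2=\eta X^*X,\qquad E_1X=X(1-E_2).
\end{equation}
These equations say that $\Psi_\eta(P,p,X)$ is a projection, and by continuity its rank is $d+1$.

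Conversely, let $\mathcal U$ be the open set of projections in $\cG_{n+2,d+1}$ whose off-diagonal block has squared Hilbert--Schmidt norm $\eta\in(0,1/8)$ and whose upper left block $E_1$ satisfies $|\tr{E_1}-d|<1/2$. For such a projection Eq.~\eqref{eq:blocks} holds, so $1/2$ is not an eigenvalue of $E_1$ or $E_2$. Let $P$ and $p$ be their spectral projections for the eigenvalues above $1/2$. Eq.~\eqref{eq:blocks} gives $PX=X(1-p)$ and the above formulas for $E_1$ and $E_2$, and the traces show that the ranks are $d$ and $1$. Thus $(x,\eta)\mapsto\Psi_\eta(x)$ is a $\Gamma$-equivariant homeomorphism from $\cN\times(0,1/8)$ onto $\mathcal U$. Membership in $\mathcal U$ and the value of $\eta$ can both be read off from $f$.

Let $F_\eta(P,p,X)$ be the list of squared moduli of the entries of $E_1$, $E_2$ and $X$. It is smooth in $\eta$ down to $\eta=0$. By Lemma~\ref{lem:stable} it suffices to find one point of $\cN$ that $F_0$ resolves.

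Choose $P$ resolved by $f$ and satisfying \eqref{eq:nonreal}. Choose $p$ with $p_{11}=s\in(0,1)\setminus\{1/2,P_{11}\}$. The solutions of $PX+Xp=X$ are the matrices with columns $Gz/p_{12}$ and $z$, where $G=s-P$. Take for $z$ the vector of Lemma~\ref{lem:phase}, rescaled so that $\tr{X^*X}=1$.

Suppose that $F_0(P',p',X')=F_0(P,p,X)$. Using $\Gamma$ we can arrange that $P'=P$, and then that $p'=p$ by changing the phase of one of the two new indices. The second column $z'$ of $X'$ now satisfies $F(z')=F(z)$, so it differs from $z$ by a phase. This phase is removed by a common phase on the two new indices. The same three steps apply to a tangent vector in the kernel of $dF_0$: after subtracting vectors tangent to the orbit, its components along $P$, $p$ and $z$ vanish in turn. Hence $F_0$ resolves $(P,p,X)$.
\end{proof}

\subsection{The self-test and its robustness}

We can now prove our main result.

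\begin{proposition}\label{prop:main}
For all $n\geq d\geq1$, the map $f$ resolves every $P\in\cG_{n,d}$ outside a closed semialgebraic set of measure zero. In particular, almost every rank-one set-up with $n$ outcomes on $\C^d$ is self-tested by its communication matrix up to a unitary or an antiunitary.
\end{proposition}

\begin{proof}
The set of resolved points is semialgebraic, and it is open by Lemma~\ref{lem:stable}. We have to show that it has full measure. The case $n=d$ is trivial. The map $P\mapsto\id-P$ commutes with $\Gamma$. Moreover, $f(P)$ and $f(\id-P)$ determine each other, smoothly when the diagonal entries lie in $(0,1)$. We may therefore assume that $1\leq d\leq m$.

If $d=1$, then $P=uu^*$ and $f(P)$ gives the moduli of the entries of $u$. Hence $P$ is resolved whenever these are nonzero.

If $d=2$, write $\alpha_j\varrho_j=(\alpha_j\id+\vec r_j\cdot\vec\sigma)/2$. The inner products $\vec r_j\cdot\vec r_k=2|P_{jk}|^2-P_{jj}P_{kk}$ determine the vectors $\vec r_j$ up to an element of $O(3)$. As in \cite{MO,PLZ}, this element is implemented by a unitary or an antiunitary. Thus $f^{-1}(f(P))=\Gamma P$. The condition on the derivative holds almost everywhere by Cor.~\ref{cor:real}.

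If $d\geq3$, the statement for $(d-1,m-1)$ implies the statement for $(d,m)$ by Lemmas~\ref{lem:open} and \ref{lem:cont}. This completes the induction, and the claim about set-ups follows from Lemma~\ref{lem:gram}.
\end{proof}

In the next result the competing set-up is arbitrary. Its states may be mixed and its effects may have any rank.

\begin{proposition}\label{prop:robust}
Let $(\varrho,M)$ be a rank-one set-up with communication matrix $C$ whose Gram matrix is resolved by $f$. There is a constant $K$, depending only on this set-up, with the following property. If a set-up $(\tilde\varrho,\tilde M)$ on $\C^d$ has a communication matrix $\tilde C$ with $\max_{j,k}|\tilde C_{jk}-C_{jk}|\leq\epsilon$, then there is a unitary or antiunitary $U$ such that
\[
\|\tilde\varrho_j-U\varrho_jU^*\|_1+\|\tilde M_j-UM_jU^*\|_1\leq K\sqrt\epsilon\qquad\text{for all }j\in[n].
\]
\end{proposition}

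\begin{proof}
By enlarging $K$ we may assume that $\epsilon$ is small. All implied constants depend only on $(\varrho,M)$. Write $\tilde M_k=\mu_k\pi_k+N_k$, where $\mu_k$ is the largest eigenvalue, $\pi_k=\kb{\psi_k}{\psi_k}$ is a corresponding eigenstate and $N_k\geq0$. The nonnegative numbers $\delta_k=\tr{\tilde M_k}-\tilde C_{kk}$ sum to $d-\tr{\tilde C}\leq n\epsilon$. Since $\tilde C_{kk}\leq\mu_k\leq\tr{\tilde M_k}$, we have
\[
\mu_k=\alpha_k+O(\epsilon),\qquad\tr{N_k}\leq\delta_k,\qquad\mu_k\big(1-\tr{\pi_k\tilde\varrho_k}\big)\leq\delta_k .
\]
Hence $\tilde M_k=\alpha_k\pi_k+O(\epsilon)$ and $\|\tilde\varrho_k-\pi_k\|_1\leq2\sqrt{1-\tr{\pi_k\tilde\varrho_k}}=O(\sqrt\epsilon)$.

Put $S=\sum_k\mu_k\pi_k=\id+O(\epsilon)$, and let $\tilde W$ have columns $S^{-1/2}\sqrt{\mu_k}\,\psi_k$. Then $\tilde P=\tilde W^*\tilde W\in\cG_{n,d}$, and
\[
|\tilde P_{jk}|^2=\alpha_j\alpha_k\tr{\pi_j\pi_k}+O(\epsilon)=\alpha_j\tilde C_{jk}+O(\sqrt\epsilon)=|P_{jk}|^2+O(\sqrt\epsilon).
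\]
By Lemma~\ref{lem:stable}, $\dist(\tilde P,\Gamma P)=O(\sqrt\epsilon)$. After changing the phases of the columns of $W$, and conjugating $W$ if necessary, we thus have $\tilde P=W^*W+O(\sqrt\epsilon)$. The matrix $Z=\tilde WW^*$ satisfies
\[
Z^*Z=W\tilde PW^*=\id+O(\sqrt\epsilon),\qquad\tilde W=\tilde W\tilde P=ZW+O(\sqrt\epsilon).
\]
Replacing $Z$ with the unitary factor of its polar decomposition proves the claim.
\end{proof}

\begin{remark}
The exponent $1/2$ cannot be improved for all $(n,d)$ at once. For $n=d\geq2$ the target has $\varrho_j=M_j=\kb{e_j}{e_j}$. Rotate the states, but not the measurement, by an angle $\tau$ in the plane of $e_1$ and $e_2$. This changes $C$ by $O(\tau^2)$, while $\|\tilde\varrho_1-\tilde M_1\|_1$ is of order $\tau$.
\end{remark}

\begin{remark}
Any $N$ pure states can be completed to a rank-one set-up with $N+d$ outcomes, by giving them small weights and diagonalizing the remainder of the identity. The lists that have a self-tested completion form a semialgebraic set, which is dense by Prop.~\ref{prop:main}. Hence almost every list of $N$ pure states can be self-tested with $d$ additional states and a single measurement.
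\end{remark}

\section{Semi-device-independent channel identification}\label{sec:channel}

We consider the scenario of \cite{PLZ}. The same untrusted devices on $\C^d$ are run first directly and then with an unknown channel $\Phi$ between them. For a unitary or antiunitary $U$ we write $\Phi^U(X)=U^*\Phi(UXU^*)U$, which is again a channel. Transforming the states, the measurement and the channel together by $U$ changes none of the statistics. No experiment of this kind can therefore do better than identifying $\Phi$ up to $\Phi\mapsto\Phi^U$.

If a reference set-up $(\varrho,M)$ is informationally complete, there are operators $\varrho_j^\vee$ and $M_k^\vee$ such that
\[
X=\sum_j\tr{\varrho_j^\vee X}\varrho_j=\sum_k\tr{M_kX}M_k^\vee
\]
for all $X$. Given an $n\times n$ matrix $C'$ of observed frequencies, the usual linear inversion estimate is
\[
\hat\Phi(X)=\sum_{j,k}C'_{jk}\,\tr{\varrho_j^\vee X}M_k^\vee .
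\]

\begin{corollary}\label{cor:channel}
Let $d\geq2$ and $n\geq d^2$. Almost every rank-one set-up with $n$ outcomes on $\C^d$ has a communication matrix $C$ of rank $d^2$ for which there is a constant $K'$ with the following property. Let $(\tilde\varrho,\tilde M)$ be any set-up on $\C^d$ whose communication matrix is entrywise within $\epsilon$ of $C$. Then there is a unitary or antiunitary $U$ such that, for every channel $\Phi$ on $\C^d$ and every $C'$ with $\max_{j,k}\big|C'_{jk}-\tr{\Phi(\tilde\varrho_j)\tilde M_k}\big|\leq\epsilon'$,
\[
\|\hat\Phi-\Phi^U\|_\diamond\leq K'(\sqrt\epsilon+\epsilon').
\]
In particular, exact statistics determine every channel up to one common unitary or antiunitary.
\end{corollary}

\begin{proof}
Take $n$ pure states that span the operator space, and conjugate them by the inverse square root of their sum. This gives an informationally complete rank-one set-up, whose communication matrix has rank $d^2$ by \cite[Cor.~1]{PLZ}. Since $\rank C=\rank f(P)$ and the minors of $f(P)$ are polynomials on $\cG_{n,d}$, almost every rank-one set-up has this rank and is informationally complete. Almost every one is also resolved, by Prop.~\ref{prop:main}.

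Let $U$ be given by Prop.~\ref{prop:robust}. It does not depend on $\Phi$, and
\[
\big|\tr{\Phi^U(\varrho_j)M_k}-C'_{jk}\big|\leq2K\sqrt\epsilon+\epsilon' .
\]
Linear inversion applied to the matrix $\big(\tr{\Phi^U(\varrho_j)M_k}\big)_{j,k}$ returns $\Phi^U$ exactly. The claim follows because linear inversion is a fixed linear map between finite-dimensional spaces.
\end{proof}

The choice $n=d^2$ is optimal. With fewer than $d^2$ states or fewer than $d^2$ outcomes, even a fully trusted set-up fails to differentiate between some pair of channels \cite[Prop.~1]{PLZ}. Thus, for identifying channels up to a unitary or antiunitary, giving up the trust in the devices costs no additional states or outcomes.

The qutrit SICs \cite{MO,Rico} show that Prop.~\ref{prop:main} does not hold for every set-up. The following example works in each dimension $d\geq3$. It also shows that the orthogonal gauge can hide physical properties of a channel.

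\begin{example}
Let $d\geq3$ and $\omega=e^{2\pi i/3}$. Consider the $d$ basis vectors $e_j$ together with
\[
\tfrac1{\sqrt2}\big(e_j+\omega^te^{i\xi_{jk}}e_k\big),\qquad j<k,\quad t\in\{0,1,2\},
\]
where $\xi_{12}=\xi$ and all other $\xi_{jk}$ are zero. With the common weight $2/(3d-1)$ they form an informationally complete rank-one set-up. It is the image of the set-up with $\xi=0$ under the orthogonal map $h_\xi$ that multiplies the $(2,1)$ entry of a matrix by $e^{i\xi}$ and the $(1,2)$ entry by $e^{-i\xi}$. Its communication matrix is therefore independent of $\xi$.

Let $J_\xi=h_\xi\big(\sum_{j\neq k\in[3]}\kb{e_j}{e_k}\big)$. For small $\kappa>0$ the map
\[
\Phi_\xi(X)=\tr{X}\frac{\id}{d}+\kappa\,\tr{J_\xi X}J_\xi
\]
is a channel. Placed in the set-up with parameter $\xi$, it gives statistics that are again independent of $\xi$. However, its Choi matrix is $\id/d+\kappa J_\xi^\T\otimes J_\xi$, and $\tr{(J_\xi^\T\otimes J_\xi)^3}=36\cos^2\xi$. The Choi spectrum, which is invariant under $\Phi\mapsto\Phi^U$, thus varies with $\xi$. Hence these set-ups are not self-tested, although $\rank C=d^2$ and $\lambda_{\max}(C)=d$.
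\end{example}

\section{Conclusions}\label{sec:concl}

We have shown that, for every dimension and every number of outcomes, a communication matrix with maximal information storability almost always determines its rank-one implementation up to a unitary or antiunitary. The orthogonal gauge of \cite{PLZ} thus reduces to the physical one outside a closed set of measure zero, and the reduction is stable under noise. With $d^2$ states and $d^2$ outcomes this identifies every channel on $\C^d$, with a diamond-norm error bound, from a trusted dimension and the observed statistics.

The known failures of uniqueness occur for highly symmetric set-ups, such as qutrit SICs. Our result shows that almost every small change of such a set-up within the rank-one family removes the ambiguity. It does not describe the exceptional set, and so it does not decide whether a given SIC or a given family of mutually unbiased bases is self-tested. We have also not estimated the constants $K$ and $K'$, which depend on the set-up. It would be useful to know how they grow with $d$ for a random set-up, and whether the error $\sqrt\epsilon$ can be improved to $\epsilon$ when the number of outcomes is large.

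\end{document}
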